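\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\ext}{\mathrm{d}}
\newcommand{\db}{{\bar d}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\IIo}{\mathring{\II}}
\newcommand{\otop}{\mathring{\top}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Gk}{\mathsf{G}}
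\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\tR}{\tilde R}
\newcommand{\tRic}{\widetilde{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Conformal Fundamental Forms of All Orders]
{Conformal Fundamental Forms of All Orders\\ and the Poincar\'e--Einstein Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blitz, Gover and Waldron used conformal fundamental forms to decide when a conformally compact $d$-manifold is conformal to one whose trace-free Schouten tensor vanishes to order $d-3$ at the boundary. We solve this problem at every order, and then for exact Poincar\'e--Einstein metrics. First we show that a conformal fundamental form of transverse order $k$ exists unless $d$ is odd and $\frac{d-1}2<k\leq d-1$, in which case there is none. Together with two constraints at the critical orders, these forms and their conditional substitutes are a complete set of obstructions. At each finite order the set can be replaced by one unconditional scalar invariant. For even $d$, the conformal class contains a Poincar\'e--Einstein metric near the boundary if and only if its obstruction tensor vanishes there and $d-2$ fundamental forms vanish. For odd $d$, it does so if and only if it is real-analytic up to the boundary and all the boundary obstructions vanish. Our tools are the ambient metric, a Casimir operator on hypersurface invariants, and unique continuation.
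\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary of a conformally compact manifold is a hypersurface in a conformal manifold, and the Einstein equation in the interior restricts how this hypersurface may be embedded. In this article we express all of these restrictions through conformal invariants of the embedding, and we determine what must be added to them to produce an exact Einstein metric.

Let $(M^d,\cc)$, with $d\geq3$, be a conformal manifold with boundary $\Sigma$, and put $\db:=d-1$. A metric $g\in\cc$ and a defining function $s$ for $\Sigma$ determine a conformally compact metric $g^o=s^{-2}g$, which is called \emph{Poincar\'e--Einstein} if it is Einstein. As in \cite{BGW}, both $g$ and $s$ are required to be smooth up to $\Sigma$. For $0\leq \ell\leq\infty$, we say that $\Sigma\hookrightarrow(M,\cc)$ satisfies \emph{condition $\A_\ell$} if the trace-free Schouten tensor of some such $g^o$ obeys
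\begin{equation}\label{Al}
\mathring P^{g^o}=O(s^{\ell-1})\,.
\end{equation}
Here $O(s^j)$ stands for $s^j$ times a smooth tensor.

\begin{problem}\label{P}
Which conformal embeddings satisfy $\A_\ell$? For which of them does $\cc$ contain an exact Poincar\'e--Einstein metric?
\end{problem}

Condition $\A_0$ always holds, and $\A_1$ says that the trace-free second fundamental form $\IIo$ vanishes; see \cite{Go}. Blitz, Gover and Waldron \cite{BGW} introduced the following generalization of $\IIo$.

\begin{definition}
A \emph{conformal fundamental form of order $k$} is a natural trace-free symmetric two-tensor $T$ on $\Sigma$ that has transverse order $k$ and satisfies $T^{\Omega^2g}=\Omega^{2-k}T^g$.
\end{definition}

\noindent
In \cite{BGW} this is called a $(k+1)$th fundamental form. The form is \emph{conditional} if the transformation law holds only for embeddings on which lower order obstructions vanish. The main theorem of \cite{BGW} states that $\A_{d-2}$ holds if and only if the embedding is \emph{\"uberumbilic}, that is, certain forms of orders $1,\dots,d-2$ vanish. About half of those forms are conditional.

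Blitz later showed that for even $d$ unconditional forms exist at all orders $k\leq d-2$, and that for odd $d$ they do not exist when $\db/2<k\leq d-2$; see \cite{B22,B25}. For even $d$, Blitz and Gover \cite{BG} obtained a form of the critical order $k=\db$. It extends the Dirichlet-to-Neumann invariant of \cite{BGKW}, and they observed that its divergence is a further obstruction. Above the critical order we know only of isolated examples, such as those of \cite{BGW} in dimension four. Our first result settles the existence question at every order. Call $k$ \emph{resonant} if
\[
d\text{ is odd}\quad\text{and}\quad \db/2<k\leq\db\,.
\]

\begin{theorem}\label{existence}
Let $d\geq3$ and $k\geq1$. A conformal fundamental form of order $k$ exists if and only if $k$ is not resonant.
\end{theorem}

\noindent
The cases not covered by \cite{BGW,B25,BG} are $k\geq d$, and $k=\db$ for odd $d$. Our proof treats all cases and does not rely on those works. We set $\F_1:=\IIo$. If $d$ is odd, or if $d$ is even and $k\leq\db$, the form of non-resonant order $k\geq2$ is given by the single formula
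\begin{equation}\label{Fk}
(\F_k)_{ab}:=\otop\,\tR_{aNbN;\underbrace{\scriptstyle N\cdots N}_{k-2}}\,,
\end{equation}
where $\tR$ is the curvature of the Fefferman--Graham ambient metric of $(M,\cc)$, $N$ is the normal tractor, and $\otop$ takes the tangential trace-free part along $\Sigma$. For even $d$ and $k\geq d$ this expression is undefined. There we obtain $\F_k$ by applying an invariant normal operator to the obstruction tensor $\B$ of $(M,\cc)$.

Fundamental forms are not unique. For instance, one may add to $\F_4$ an invariant quadratic in the Weyl tensor of $\Sigma$. The results below refer to the particular forms just described. They also involve the obstruction tensor $\bar\B$ of $\Sigma$, a one-form $\V$, and conditional forms $\F_k$ at the resonant orders $k<\db$. The last two are the Taylor coefficients of $s\mathring P^{g^o}$ specified in Definition~\ref{GV}.

\begin{theorem}\label{allorders}
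Let $d\geq3$ and $1\leq\ell\leq\infty$. Condition $\A_\ell$ holds if and only if, for one and hence every $g\in\cc$,
\begin{enumerate}[(i)]
\item $\F_k=0$ for every integer $k$ with $1\leq k\leq\ell$ and $k\neq\db$;
\item $\bar\B=0$, in case $\ell\geq\db$ and $d\geq5$ is odd;
\item $\V=0$, in case $\ell\geq d$.
\end{enumerate}
For even $d$, the equation in {\rm(iii)} may be replaced by $\bar\nabla\cdot\F_\db=0$, and then every tensor in the list is an unconditional conformal invariant.
\end{theorem}

\noindent
The case $\ell=d-2$ corresponds to the main theorem of \cite{BGW}. Conditions (ii) and (iii) are the familiar constraints in the Fefferman--Graham expansion \cite{FG}. The point of the theorem is that all later obstructions are conformal invariants of arbitrary embeddings.

By Theorem~\ref{existence}, no list of fundamental forms can avoid conditional ones when $d\geq5$ is odd. Nonlinear invariants can.

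\begin{theorem}\label{scalar}
For each $d\geq3$ and finite $\ell\geq1$, there is a natural scalar $\Phi_\ell\geq0$, conformally invariant for all embeddings, such that $\A_\ell$ holds if and only if $\Phi_\ell$ vanishes identically on $\Sigma$.
\end{theorem}

Boundary invariants alone cannot answer the second question in Problem~\ref{P}, because they do not detect perturbations of $\cc$ that vanish to infinite order along $\Sigma$. A condition in the bulk is needed. Say that $\cc$ is \emph{analytic at $p\in M$} if some local representative of $\cc$ has real-analytic components in some smooth chart at $p$. When $p\in\Sigma$, we use half-space charts and require analyticity up to the boundary. Our main result is the following.

\begin{theorem}\label{exact}
Let $(M^d,\cc)$, $d\geq3$, be a smooth conformal manifold with boundary $\Sigma$.
\begin{enumerate}[(a)]
\item If $d$ is even, then $\cc$ contains a Poincar\'e--Einstein metric near $\Sigma$ if and only if $\B=0$ near $\Sigma$ and $\F_1=\dots=\F_{d-2}=0$.
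\item If $d$ is odd, then $\cc$ contains a Poincar\'e--Einstein metric near $\Sigma$ if and only if $\cc$ is analytic at every point of $\Sigma$ and conditions {\rm(i)--(iii)} of Theorem~\ref{allorders} hold with $\ell=\infty$.
\end{enumerate}
\end{theorem}

\noindent
Thus, in even dimensions, an obstruction-flat structure with \"uberumbilic boundary is Poincar\'e--Einstein near that boundary. Neither compactness nor analyticity is assumed.

That boundary conditions should select the Einstein metrics among the Bach-flat ones was proposed by Maldacena \cite{Mal}. The closest earlier statement is in \cite{BG}. It concerns $d=4$ and has the formal conclusion $\A_\infty$. As stated in the introduction of \cite{BG}, its only boundary hypothesis is umbilicity. Example~\ref{S2S2} shows that $\F_2=0$ must be assumed as well.

There is also a global version.

\begin{corollary}\label{global}
Let $M$ be compact and connected, and suppose that the conformal class induced on $\Sigma$ contains a metric of non-negative scalar curvature. Then $\cc$ contains a Poincar\'e--Einstein metric on all of $M\setminus\Sigma$ if and only if $\Sigma$ is connected, $\pi_1(\Sigma)\to\pi_1(M)$ is onto, and the conditions of Theorem~\ref{exact} hold with $\B=0$ (for $d$ even) or analyticity (for $d$ odd) imposed on all of $M$.
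\end{corollary}

Sections~\ref{tractors} and~\ref{hypersurfaces} develop the tools. Theorems~\ref{existence}--\ref{scalar} are proved in Section~\ref{forms}, and Theorem~\ref{exact} and its corollary in Section~\ref{PE}.

\subsection{Riemannian Geometry}\label{RG}

We use the conventions of \cite{BGW}, so that
\[
R_{abcd}=W_{abcd}+g_{ac}P_{bd}-g_{bc}P_{ad}+g_{bd}P_{ac}-g_{ad}P_{bc}\,,\qquad Ric=(d-2)P+Jg\,,
\]
and $\Delta=\nabla^a\nabla_a$. Bars mark objects intrinsic to $\Sigma$, a $\top$ marks tangential parts, and a $\circ$ marks trace-free parts. Indices after a semicolon denote covariant derivatives. A tensor is \emph{flat} along a set if it vanishes there to infinite order. When convenient, smooth objects are extended smoothly across $\Sigma$.

Let $r$ be the $g$-distance to $\Sigma$ and $\hat n=\partial_r|_\Sigma$. Near $\Sigma$,
\begin{equation}\label{gauss}
g=\ext r^2+h_r\,,\qquad h_r\sim\bar g+rh_1+r^2h_2+\cdots\,.
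\end{equation}
The second fundamental form is $\II=\frac12h_1=\IIo+H\bar g$.

A \emph{natural tensor} on $\Sigma$ is a universal linear combination of partial contractions of products of $\bar g$, $\bar\nabla^i\bar R$ and $\bar\nabla^ih_j$. Equivalently, it is a tangential tensor built polynomially from $g$, $\hat n$, $\bar\nabla^i\II$ and $\nabla^iR$. We write all free indices as lower indices. Assign to $\bar\nabla^i\bar R$ the \emph{order} $i+2$ and to $\bar\nabla^ih_j$ the order $i+j$, and let orders add under products. A natural tensor of rank $q$ and order $k$ satisfies $T^{\Omega^2g}=\Omega^{q-k}T^g$ for constant $\Omega$. It is \emph{conformally invariant} if this holds for all $\Omega$. It is \emph{intrinsic} if it involves no $h_j$. Counting indices shows that an intrinsic tensor vanishes unless $k\equiv q$ modulo $2$.

A trace-free symmetric natural two-tensor of order $k\geq1$ has the form
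\begin{equation}\label{lambda}
T=\lambda(T)\,\mathring h_k+(\text{terms built from }\bar g,h_1,\dots,h_{k-1})
\end{equation}
for a constant $\lambda(T)$. It has transverse order $k$ exactly when $\lambda(T)\neq0$. To compute this constant, linearize at the Euclidean half-space, with coordinates $x=(r,y)$, in the direction
\begin{equation}\label{test}
\gamma=r^k\tau\,,\qquad \tau=\tau_{ab}\,\ext y^a\ext y^b\ \text{ constant and trace-free}\,.
\end{equation}
Denoting linearizations by dots, we have $\dot T=\lambda(T)\tau$, and $\dot P=-\frac1{2(d-2)}\partial_r^2\gamma$.

\section{Tractor Calculus}\label{tractors}

We realize tractors as ambient tensors, since this gives access to derivatives of curvature of all orders.

\subsection{The Ambient Metric}\label{ambient}

We recall the results of Fefferman and Graham that we need. By \cite[Chapter 3]{FG}, each $g\in\cc$ has an ambient metric
\[
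\tilde g=2\rho\,\ext t^2+2t\,\ext t\,\ext\rho+t^2g_\rho\,,\qquad g_\rho=g+2\rho P+O(\rho^2)\,,\qquad \tRic=O(\rho^\mu)\,,
\]
defined near $\rho=0$ in $\mathbb R_+\times M\times\mathbb R$. For even $d$ we have $\mu=\frac d2-1$. For odd $d$ the Ricci tensor is flat along $\rho=0$, and $\mu$ denotes an integer taken as large as needed. One has $\tRic(\partial_t,\cdot)=0$ and, writing $g$ for $g_\rho$ and a prime for $\partial_\rho$,
\begin{equation}\label{ambric}
\tRic_{ab}=\rho g''_{ab}-\rho g^{ce}g'_{ac}g'_{be}+\tfrac12\rho\, g^{ce}g'_{ce}g'_{ab}-\big(\tfrac d2-1\big)g'_{ab}-\tfrac12g^{ce}g'_{ce}g_{ab}+Ric(g_\rho)_{ab}\,.
\end{equation}

For even $d$, we choose $g_\rho$ so that $\tRic_{ab}=c\,\rho^\mu\B_{ab}+O(\rho^{\mu+1})$, where $c\neq0$ is a constant and $\B$ is the \emph{obstruction tensor}. This tensor is trace-free, satisfies $\B^{\Omega^2g}=\Omega^{2-d}\B^g$, vanishes for Einstein metrics, and has the form \cite[Theorem 2.1]{GH}
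\begin{equation}\label{Bform}
\B=\Delta^{d/2-2}(\Delta P-\nabla^2J)+(\text{terms at least quadratic in curvature})\,.
\end{equation}
It can be written as a linear combination of contractions of the Ricci tensor and its covariant derivatives \cite[Proposition 3.5]{FG}.

Identify $M$ with $\{t=1,\rho=0\}$ and put $X=t\partial_t$, $Z_a=\partial_a$, $Y=\partial_\rho$. Restricted to $M$, the ambient tangent bundle and connection $\tn$ are the tractor bundle and tractor connection in the scale $g$ \cite{BEG,CG}:
\begin{equation}\label{conn}
\nabla_aX=Z_a\,,\qquad\nabla_aZ_b=-P_{ab}X-g_{ab}Y\,,\qquad\nabla_aY=P_a{}^bZ_b\,.
\end{equation}
The \emph{normal tractor} along $\Sigma$ is $N=\hat n^aZ_a-HX$.

Everywhere $\tn X=\operatorname{Id}$. Hence $X^D\tR_{ABCD}=0$ and
\begin{equation}\label{XR}
X^D\tR_{ABCD;E_1\cdots E_j}=-\sum_{i=1}^j\tR_{ABCE_i;E_1\cdots\widehat{E_i}\cdots E_j}\,.
\end{equation}
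Consider the components of $\tn^j\tR|_M$ in which every argument is $X$ or some $Z_a$, and assume $j+4\leq d+1$ if $d$ is even. By \cite[Propositions 6.2 and 6.5]{FG} these are natural tensors of $g$. The components for $\Omega^2g$ are obtained from those for $g$ by multiplying by $\Omega^2$ and substituting
\begin{equation}\label{law}
X\mapsto X\,,\qquad Z_a\mapsto Z_a+\Upsilon_aX\,,\qquad\Upsilon=\ext\log\Omega\,.
\end{equation}

An ambient tensor $S$ has \emph{weight} $w$ if $\tn_XS=wS$. Applying $\tn$ lowers the weight by one, and $\tn^j\tR$ has weight $-2-j$. From \eqref{conn} and $\tn X=\operatorname{Id}$ one finds, for $S$ of weight $w$,
\begin{equation}\label{lapM}
(\tilde\Delta S)|_M=(\Delta+wJ)(S|_M)+(d+2w-2)\,(\tn_YS)|_M\,.
\end{equation}
Let $\zeta:=\tilde g(X,X)=2t^2\rho$. If $\zeta^jS$ has weight $w$, then
\begin{equation}\label{lapz}
\tilde\Delta(\zeta^jS)=2j(d+2w-2j)\,\zeta^{j-1}S+\zeta^j\tilde\Delta S\,.
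\end{equation}

\subsection{The Scale Tractor}

For a function $s$, put $s^-:=-\frac1d(\Delta s+Js)$ and
\[
E(s):=\nabla^2s+sP+s^-g\,,\qquad I_s:=sY+(\nabla^as)Z_a+s^-X\,.
\]
The following facts are standard \cite{BEG,Go}. The tensor $E(s)$ is trace-free, and $E^{\Omega^2g}(\Omega s)=\Omega E^g(s)$. Where $s\neq0$, the metric $g^o=s^{-2}g$ satisfies
\begin{equation}\label{ricgo}
s\mathring P^{g^o}=E(s)\,,\qquad Ric^{g^o}+\db\,g^o=(d-2)s^{-1}E(s)+\db\,(1-I_s^2)\,s^{-2}g\,.
\end{equation}
The parallel tractors are exactly the $I_s$ with $E(s)=0$. Finally, differentiating $I_s^2=|\ext s|^2+2ss^-$ gives
\begin{equation}\label{bianchi}
\tfrac12\nabla_aI_s^2=E(s)_{ab}\nabla^bs-\tfrac s{\db}\,\nabla^bE(s)_{ab}\,.
\end{equation}

The next lemma is a finite order version, for standard tractors, of the parallel extension theorem of Graham and Willse \cite{GW}.

\begin{lemma}\label{extension}
Let $x$ be coordinates centered at $p\in M$, and suppose $E(s)=O(|x|^k)$.
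\begin{enumerate}[(a)]
\item If $2\leq k\leq2\mu$, then $I_s^D\tR_{ABCD;E_1\cdots E_{k-2}}$ vanishes at $p$ on arguments in the span of $X$ and the $Z_a$.
\item If $k=\infty$, then $\nabla I_s$ is flat at $p$. So is the contraction of $I_s$ with any one index of $\tn^j\tR|_M$, for $0\leq j\leq\mu-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lapz}, $s$ extends to a function $\tilde s$ of weight $1$ with $\tilde\Delta\tilde s=O(\rho^{\mu+1})$. By \eqref{lapM}, $\tn\tilde s|_M=I_s$. The Hessian $\tilde E:=\tn^2\tilde s$ has weight $-1$ and satisfies $\tilde E(X,\cdot)=0$. On $M$ we have $\tilde E(Z_a,\cdot)=\nabla_aI_s$ and $\tilde E(Z_a,Z_b)=E(s)_{ab}$. Commuting derivatives and using $\tRic=O(\rho^\mu)$ gives
\begin{equation}\label{Eeq}
\tn^A\tilde E_{AB}=O(\rho^\mu)\,,\qquad\tilde\Delta\tilde E+\tR*\tilde E=O(\rho^{\mu-1})\,,
\end{equation}
where $*$ denotes a linear combination of contractions.

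Let $E'$ be the componentwise Taylor polynomial of $\tilde E$ in $\rho$ of degree $\mu-1$. Then $\tilde E-E'=\zeta^\mu S$ with $S(X,\cdot)=0$. By this and \eqref{lapz}, $E'$ also satisfies \eqref{Eeq}.

Let $\Lambda_\epsilon(t,x,\rho):=(t,\epsilon x,\epsilon^2\rho)$. For a smooth tensor $S$, the pullback $\Lambda_\epsilon^*S$ has an asymptotic expansion in integer powers of $\epsilon$. Call the lowest power that occurs the \emph{level} of $S$. As $\epsilon\to0$, the metrics $\epsilon^{-2}\Lambda_\epsilon^*\tilde g$ converge smoothly to the ambient metric $\tilde g_0$ of Euclidean space, which has zero curvature. Hence $\tn$ does not lower the level, and $\tR_{AB}{}^C{}_D$ has positive level.

We claim that $E'$ has level at least $k+2$. Suppose its level is $a<k+2$, and let $Q:=\lim\epsilon^{-a}\Lambda_\epsilon^*E'\neq0$. This is a symmetric tensor of weight $-1$, polynomial in $\rho$ of degree less than $\mu$, with $Q(X,\cdot)=0$. The hypothesis on $E(s)$ gives $Q(Z_b,Z_c)|_M=0$. Passing to the limit in \eqref{Eeq}, we get $\dv Q=O(\rho)$ and $\tilde\Delta Q=O(\rho^{\mu-1})$ for the metric $\tilde g_0$. On $M$, Equation~\eqref{conn} gives
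\begin{align*}
(\dv Q)(Z_c)&=\partial^b\big(Q(Z_b,Z_c)\big)+(d-1)Q(Y,Z_c)\,,\\
(\dv Q)(Y)&=\partial^b\big(Q(Z_b,Y)\big)+(d-2)Q(Y,Y)\,.
\end{align*}
Therefore $Q$ vanishes at $\rho=0$. Write $Q=\zeta^jQ_1$ with $1\leq j<\mu$ and $Q_1|_{\rho=0}\not\equiv0$. Then \eqref{lapz} forces $d-2-2j=0$, which is impossible for $j<\mu$. This proves the claim.

The Ricci identity expresses $\tR_{ABC}{}^D\tn_D\tilde s$ as a skew part of $\tn\tilde E$. Differentiating $j$ times shows that
\begin{equation}\label{RI}
(\tn^j\tR_{ABC}{}^D)\tn_D\tilde s\ \text{ is a linear combination of }\ \tn^{j+1}\tilde E\ \text{ and }\ (\tn^i\tR_{ABC}{}^D)\tn^{j-1-i}\tilde E_{DF}\,.
\end{equation}

In case (a), the remainder $\tilde E-E'$ has level at least $2\mu+2\geq k+2$, because it has no $\ext t$ components. So $\tilde E$, and with it the left side of \eqref{RI}, has level at least $k+2$. For $j=k-2$ that left side is a covariant tensor of rank $k+1$. A non-zero value at $p$ on arguments $X$ and $Z_a$ would make its level at most $k+1$. This proves (a).

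In case (b), $E'$ is flat at $p$. Hence so is $\tn^i\tilde E|_M$ for $i\leq\mu-1$, and in particular $\nabla I_s$. By \eqref{RI}, contractions of $I_s$ with one of the four curvature indices of $\tn^j\tR$ are flat at $p$ for $j\leq\mu-2$. The second Bianchi identity reduces contraction with the innermost derivative index to this case. Any other derivative index can be commuted to the innermost position, at the cost of terms $\tn^i\tR*\tn^{j-2-i}\tR$ with $I_s$ contracted into one factor. Induction on $j$ completes the proof.
\end{proof}

\section{Hypersurface Invariants}\label{hypersurfaces}

We first give a criterion for correcting a natural tensor to a conformal invariant. We then list the order by order obstructions to Equation~\eqref{Al}.

\subsection{A Casimir Operator}

For a natural tensor $T$ of rank $q$ and order $k$, and $u\in C^\infty M$, let
\[
\delta_uT:=\tfrac{\ext}{\ext\epsilon}\big|_{\epsilon=0}\;e^{(k-q)\epsilon u}\,T^{e^{2\epsilon u}g}\,.
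\]
Call $T$ \emph{tame} if $\delta_uT$ vanishes at each point of $\Sigma$ where $\bar\nabla u$ does. In that case
\[
\delta_uT=(\bar\nabla^cu)\,\K_cT
\]
for a natural tensor $\K T$ of rank $q+1$ and order $k-1$, and $T$ is conformally invariant exactly when $\K T=0$. The operator $\K$ is a derivation that commutes with contractions. From $\delta_u\delta_v=\delta_v\delta_u$ it follows that $\K T$ is tame and that $\K_a\K_b=\K_b\K_a$.

Tame tensors can be produced with the usual normal form for a conformal scale; compare \cite[Chapter 8]{FG}.

\begin{lemma}\label{tame}
For every natural tensor $T$ there is a tame natural tensor $T^\natural$ of the same order with the following property. For each $g$ and $p\in\Sigma$, we have $(T^\natural)^g(p)=T^{e^{2\omega}g}(p)$ for a function $\omega$ with $\omega(p)=0$, whose covariant derivatives at $p$ have natural tensors as their tangential and normal components.
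\end{lemma}

\begin{proof}
Require that $\omega(p)=0$ and $\bar\nabla\omega(p)=0$. Require also that, for $e^{2\omega}g$, the mean curvature and all the totally symmetrized derivatives $\operatorname{Sym}\nabla^jP$, $j\geq0$, vanish at $p$. The condition on the mean curvature says $\nabla_{\hat n}\omega(p)=-H$. Rescaling changes $\operatorname{Sym}\nabla^jP$ by $-\operatorname{Sym}\nabla^{j+2}\omega$ plus a universal polynomial in curvature, its derivatives, and lower derivatives of $\omega$. So the conditions determine the jet of $\omega$ at $p$ recursively, by natural formul\ae. The resulting jet of $e^{2\omega}g$ does not change if $g$ is replaced by $e^{2u}g$ with $u(p)=0$ and $\bar\nabla u(p)=0$. Hence $T^\natural$ is tame.
\end{proof}

The tensor $\mathsf P:=P^\top+H\IIo+\frac12H^2\bar g$ satisfies $\delta_u\mathsf P=-\bar\nabla^2u$. Indeed $\delta_uP=-\nabla^2u$, $\delta_uH=\nabla_{\hat n}u$, and $(\nabla^2u)^\top=\bar\nabla^2u+\II\,\nabla_{\hat n}u$. For tame $T$, define
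\[
\D_aT:=\bar\nabla_aT+\mathsf P_a{}^c\,\K_cT\,,\qquad\square T:=\D^a\K_aT\,.
\]
These are hypersurface versions of the conformal covariant derivative of W\"unsch \cite{Wu} and the curved Casimir operator of \v Cap and Sou\v cek \cite{CS}. The second derivatives of $u$ cancel in $\delta_u\D T$, so $\D T$ is tame. The transformation law of $\bar\nabla$ gives, for $T$ of order $k$,
\begin{equation}\label{KD}
\K_c\D_aT=\D_a\K_cT+(\mathsf M_{ca}-k\,\bar g_{ca})T\,.
\end{equation}
Here $\mathsf M_{ca}$ acts on covectors by $(\mathsf M_{ca}v)_b=\bar g_{ab}v_c-\bar g_{cb}v_a$, and on tensors as a derivation. The operator $\square$ preserves order, rank, symmetries and trace-freeness.

\begin{proposition}\label{casimir}
Let $T$ be tame, of rank $q$ and order $k$. Suppose that, for $j\geq1$, the tensor $\K^jT$ vanishes if $k-j<d+q-2$, and that its totally symmetric trace-free part vanishes if $k-j=d+q-2$. Then there is a polynomial $f$ with $f(0)=1$ such that $f(\square)T$ is conformally invariant.
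\end{proposition}

\begin{proof}
In $\K^jT$, label the $j$ new indices by $i,i'$ and the $q$ original ones by $e$. Let $\pi_{ie}$ transpose the indicated indices. Let $\varepsilon_{ie}$ contract them and insert $\bar g$ in their place, and define $\varepsilon_{ii'}$ in the same way.

Use \eqref{KD} to move $\K^j$ through $\D^a$ in $\K^j\D^a\K_aT$. For $n=0,\dots,j-1$ there is a commutator term acting on $\K^n\K_aT$, which has order $k-1-n$. In that term $\mathsf M$ contributes $\db-1$ from the index $a$, an operator $1-\varepsilon_{ii'}$ from each of the other $n$ new indices, and $\pi_{ie}-\varepsilon_{ie}$ from each original index. Summing over $n$ gives
\[
\K^j\square T=\D^a\K_a\K^jT-C_j\,\K^jT\,,
\]
where
\[
C_j=j(k-j-d-q+2)+\sum_{i,e}(1-\pi_{ie})+\sum_{i,e}\varepsilon_{ie}+\sum_{i<i'}\varepsilon_{ii'}\,.
\]
We view $C_j$ as an endomorphism of the tensors that are symmetric in the $j$ new indices. Each of $1-\pi_{ie}$, $\varepsilon_{ie}$ and $\varepsilon_{ii'}$ is self-adjoint and non-negative. So $C_j$ is positive definite if $k-j>d+q-2$. If $k-j=d+q-2$, its kernel consists of totally symmetric trace-free tensors.

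If $\K T\neq0$, let $j\geq1$ be maximal with $\K^jT\neq0$. For any polynomial $f_j$ we then have
\[
\K^{j+1}f_j(\square)T=0\,,\qquad\K^jf_j(\square)T=f_j(-C_j)\K^jT\,.
\]
By hypothesis $\K^jT$ is orthogonal to $\ker C_j$. Take $f_j(z)=\prod(1+z/\alpha)$, the product running over the non-zero eigenvalues $\alpha$ of $C_j$. Then $\K^jf_j(\square)T=0$. Since $C_{j-1},\dots,C_1$ are positive definite, we may repeat this step until the result is annihilated by $\K$.
\end{proof}

\subsection{Holography}

Fix $g\in\cc$. For $j\geq2$ and a smooth function $\phi$,
\begin{equation}\label{indicial}
E(r^j\phi)=j(j-1)\,r^{j-2}\phi\,(\ext r\otimes\ext r)_\circ+O(r^{j-1})\,.
\end{equation}
Hence there is a unique series $s_*=r+O(r^2)$ for which $E(s_*)(\partial_r,\partial_r)$ vanishes to all orders, and its coefficients are natural scalars. By Borel's lemma we regard $s_*$ as a smooth defining function. We use it in place of the singular Yamabe scale of \cite{BGW}, which is locally determined only to finite order.

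\begin{definition}\label{GV}
Let $\Gk_k$ be the trace-free part of the coefficient of $r^{k-1}$ in the tangential components of $E(s_*)$. Let $\V$ be the coefficient of $r^{\db}$ in the tangential components of $E(s_*)(\partial_r,\cdot)$. For resonant $k<\db$, put $\F_k:=\Gk_k$.
\end{definition}

\noindent
The tensors $\Gk_k$ and $\V$ are natural, of orders $k$ and $d$, and $\Gk_1=\IIo$.

\begin{lemma}\label{taylor}
\begin{enumerate}[(a)]
\item For $0\leq k\leq\infty$, condition $\A_k$ holds if and only if $E(s_*)=O(r^k)$. In that case $I_{s_*}^2=1+O(r^{k+1})$, and $I_{s_*}|_\Sigma=N$ if $k\geq1$.
\item Let $k\geq1$ be finite. On an embedding satisfying $\A_{k-1}$, the tensor $\Gk_k$ is conformally invariant, and so is $\V$ if $k=d$. Such an embedding satisfies $\A_k$ if and only if $\Gk_k=0$ and, in case $k=d$, also $\V=0$.
\item $\lambda(\Gk_k)=\dfrac{k(\db-k)}{2(d-2)}$.
\end{enumerate}
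\end{lemma}

\begin{proof}
(a) The equivalence is trivial for $k=0$. Let $k\geq1$, and let $s$ be a defining function with $E(s)=O(r^k)$. By \eqref{bianchi}, $|\ext s|$ is locally constant on $\Sigma$, so we may normalize $s=r+O(r^2)$. The $rr$ component of \eqref{indicial} then gives
\begin{equation}\label{unique}
s-s_*=O(r^{k+2})\,,
\end{equation}
and hence $E(s_*)=O(r^k)$. The converse is immediate. By \eqref{bianchi}, $\ext I_{s_*}^2=O(r^k)$, and $I_{s_*}^2=1$ on $\Sigma$. If $k\geq1$, the tangential part of $E(s_*)|_\Sigma=0$ gives $s_*^-=-H$, so $I_{s_*}|_\Sigma=N$.

(b) Write $E(s_*)=r^{k-1}e$. Let $\hat s_*$ be the function attached to $\Omega^2g$. By \eqref{unique} with $k-1$ in place of $k$, we have $\hat s_*-\Omega s_*=O(r^{k+1})$. (For $k=1$ this is clear.) By \eqref{indicial}, a change of this size affects neither $\otop e$ nor $e(\hat n,\cdot)^\top$. The invariance statements now follow from the covariance of $E$.

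Since $I_{s_*}^2=1+O(r^k)$, the tangential part of \eqref{bianchi} at order $r^{k-1}$ reads
\[
\big(1-\tfrac{k-1}\db\big)\,e(\hat n,\cdot)^\top=0\,.
\]
So the mixed part of $e|_\Sigma$ vanishes unless $k=d$, when it equals $\V$. Also $e(\hat n,\hat n)=0$ and $e$ is trace-free. The only remaining part of $e|_\Sigma$ is $\Gk_k$.

(c) In the direction \eqref{test}, the linearization of $E(r)$ is
\[
\tfrac12\partial_r\gamma+r\dot P=\tfrac{k(\db-k)}{2(d-2)}\,r^{k-1}\tau\,.
\]
It has no $rr$ component, so $s_*=r$ to first order.
\end{proof}

\subsection{The Critical Orders}

Suppose $\A_k$ holds with $k\geq1$. By \eqref{ricgo} and Lemma~\ref{taylor}(a), there is a $g^o$ with $Ric^{g^o}+\db g^o=O(s^{k-1})$. By \cite[Lemma 5.2]{GL} we may choose $g\in\cc$ so that $g^o=r^{-2}(\ext r^2+h_r)$ near $\Sigma$. We call this a \emph{geodesic scale}. In such a scale, with $h=h_r$ and a prime for $\partial_r$, the tangential part of $2r(Ric^{g^o}+\db g^o)$ is \cite[Section 2]{GH}
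\begin{equation}\label{FGeq}
-rh''+rh'h^{-1}h'-\tfrac r2(\tr_hh')h'+(\db-1)h'+(\tr_hh')h+2r\,Ric(h)\,.
\end{equation}
The coefficient of $r^{j-1}$ here is $j[(\db-j)h_j+(\tr h_j)\bar g]$ plus a natural expression in $\bar g,h_1,\dots,h_{j-1}$. Consequently $h_j$ equals an intrinsic natural tensor of order $j$ whenever $j\leq k$ and $j<\db$. If $k\geq\db$, the same is true of $\tr h_\db$.

\begin{lemma}\label{critical}
\begin{enumerate}[(a)]
\item Suppose $\A_{\db-1}$ holds. If $d$ is even or $d=3$, then $\A_\db$ holds. If $d\geq5$ is odd, then $\A_\db$ holds if and only if $\bar\B=0$.
\item Let $d$ be even and let $T$ be a conformal fundamental form of order $\db$. On embeddings satisfying $\A_\db$, the one-forms $\V$, $\bar\nabla\cdot T$ and $\B(\hat n,\cdot)^\top$ agree up to non-zero constant factors.
\end{enumerate}
\end{lemma}

\begin{proof}
All the tensors concerned are conformally invariant on the embeddings in question. For $\bar\nabla\cdot T$ this holds on every embedding, by \eqref{KD}. So we may work in a geodesic scale.

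(a) Since $\lambda(\Gk_\db)=0$, the tensor $\Gk_\db$ involves only $h_j$ with $j<\db$, and so equals an intrinsic tensor of order $\db$. For odd $\db$ it vanishes by parity. For $\db=2$ it vanishes because it is trace-free and the Ricci tensor of a surface is pure trace. For even $\db\geq4$, the tensor $\bar\B$ is a non-zero multiple of $\otop\big(r^{2-\db}(Ric^{g^o}+\db g^o)\big)$ by \cite[Theorem 2.1]{GH}, and hence of $\Gk_\db$. Now apply Lemma~\ref{taylor}(b).

(b) A natural one-form of order $d$ cannot involve $h_d$. It can involve $h_\db$ only through $\bar\nabla\cdot\mathring h_\db$ and $\bar\nabla\tr h_\db$. Intrinsic one-forms of even order vanish, so each of the three one-forms equals a constant times $\bar\nabla\cdot\mathring h_\db$.

To find the constants, linearize at the Euclidean half-space in the direction $\gamma=r^\db\tau(y)$, with $\tau$ trace-free and linear in $y$. Then $\dot J=\dot P_{rr}=0$, so $s_*=r$ to first order, and $\dot P_{ra}=\frac{\db}{2(d-2)}r^{\db-1}\partial^b\tau_{ab}$. Using \eqref{Bform}, the three constants are $\frac{\db}{2(d-2)}$, $\lambda(T)$ and $\frac{\db\,!}{2(d-2)}$.
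\end{proof}

\section{Fundamental Forms}\label{forms}

We construct the forms in two families, and then show that no others can fill the resonant orders.

\subsection{Forms from the Ambient Curvature}

\begin{proposition}\label{ambientforms}
Let $k\geq2$, with $k\leq\db$ if $d$ is even. The right side $T$ of \eqref{Fk} is a conformally invariant natural tensor of order $k$, and
\begin{equation}\label{lead}
\lambda(T)=-\frac{k!}2\prod_{i=1}^{\lfloor k/2\rfloor}\frac{\db-2k+2i}{d-2i}\,.
\end{equation}
This vanishes exactly when $k$ is resonant. If $k\neq\db$ and $\A_k$ holds, then $T=0$.
\end{proposition}

\begin{proof}
The tensor $T$ is a combination of the components described before \eqref{law}, with $j+4=k+2$. So it is natural. Since $H^{\Omega^2g}=\Omega^{-1}(H+\Upsilon_{\hat n})$, the substitution \eqref{law} sends the normal tractor of $\Omega^2g$ to $\Omega^{-1}N$. Thus
\[
T^{\Omega^2g}_{ab}=\Omega^{2-k}\,\otop\,\tn^{k-2}\tR(Z_a+\Upsilon_aX,N,Z_b+\Upsilon_bX,N;N,\dots,N)\,.
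\]
By \eqref{XR}, an argument $X$ here may be traded for one of the derivative arguments $N$. This places $N$ in both slots of a skew pair, so the terms containing $\Upsilon$ vanish. Hence $T$ is conformally invariant.

If $k\neq\db$, then $k\leq2\mu$. Under $\A_k$, Lemmas~\ref{taylor}(a) and~\ref{extension}(a) then give $T=0$.

It remains to compute $\lambda(T)$. In the direction \eqref{test}, the linearization of $g_\rho$ is $\phi(r,\rho)\tau$, where $\phi(r,0)=r^k$ and, by \eqref{ambric},
\[
\rho\phi_{\rho\rho}-\big(\tfrac d2-1\big)\phi_\rho-\tfrac12\phi_{rr}=0\,.
\]
With $(a)_j=a(a+1)\cdots(a+j-1)$, the solution is
\[
\phi=\sum_{j=0}^{\lfloor k/2\rfloor}\frac{(-\frac k2)_j(\frac{1-k}2)_j}{j!\,(1-\frac d2)_j}\,(2\rho)^jr^{k-2j}\,.
\]
For even $d$ the denominators are non-zero because $\lfloor k/2\rfloor<d/2$, and the undetermined $O(\rho^{d/2})$ terms do not affect $T$.

The Euclidean ambient metric has the affine coordinates $t$, $tx$ and $t(\rho-\frac12|x|^2)$. So $\{t=1,\ \rho=\frac12|x|^2\}$ is an affine subspace with affine coordinates $x$. At $x=0$ it is tangent to $N$ and the $Z_a$. Components of linearized curvature along an affine subspace depend only on the pullback of the perturbation, which here is $\phi(r,\frac12|x|^2)\tau$. Therefore
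\[
\lambda(T)=-\tfrac12\,\tfrac{\ext^k}{\ext r^k}\,\phi\big(r,\tfrac12r^2\big)=-\tfrac{k!}2\;{}_2F_1\big(-\tfrac k2,\tfrac{1-k}2;1-\tfrac d2;1\big)\,.
\]
The Chu--Vandermonde identity ${}_2F_1(-n,b;c;1)=(c-b)_n/(c)_n$, with $n=\lfloor k/2\rfloor$ and $b=\frac12-k+n$, gives \eqref{lead}. A factor vanishes exactly when $k-\db/2$ is an integer between $1$ and $k/2$, which is the resonance condition.
\end{proof}

\subsection{Forms from the Obstruction Tensor}

\begin{proposition}\label{obstructionforms}
Let $d$ be even and $k\geq d$. There is a conformal fundamental form $\F_k$ of order $k$ that is a sum of contractions of the tensors $\nabla^i\B|_\Sigma$, $i\leq k-d$, with $\hat n$ and natural tensors. It vanishes whenever $\A_k$ holds.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the set of natural tensors that are sums of contractions of some $\nabla^i\B|_\Sigma$ with $\hat n$ and natural tensors. It is closed under $\bar\nabla$ and under multiplication by natural tensors. Since $\B$ is conformally invariant, $\K$ maps tame elements of $\mathcal I$ to $\mathcal I$. Hence so does $\square$.

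An element of $\mathcal I$ of order less than $d$ is zero. One of order $d$ is linear in $\B|_\Sigma$, with coefficients made from $\bar g$ and $\hat n$. If its rank is at least three, each term has a factor $\bar g$ carrying two free indices, so its totally symmetric trace-free part vanishes. Thus Proposition~\ref{casimir} applies to every tame element of $\mathcal I$ of rank two.

Let
\[
T:=\otop\big(\hat n^{c_1}\cdots\hat n^{c_{k-d}}\nabla_{c_1}\cdots\nabla_{c_{k-d}}\B\big)\,.
\]
By Lemma~\ref{tame}, $T^\natural-T$ is a sum of contractions of $\nabla^i\B$, $i<k-d$, with $\hat n$ and natural tensors of positive order. So $T^\natural\in\mathcal I$ and $\lambda(T^\natural)=\lambda(T)$. Define
\[
\F_k:=f(\square)T^\natural\in\mathcal I\,,
\]
with $f$ from Proposition~\ref{casimir}. If $S$ is tame of order $k$, then $\square S$ does not involve $h_k$, because $\K S$ has order $k-1$. Hence, by \eqref{Bform},
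\[
\lambda(\F_k)=\lambda(T)=-\tfrac{k!}{2(d-2)}\neq0\,.
\]

Now assume $\A_k$. Write $\B$ in terms of $P$ and its derivatives, and substitute $P=\mathring P+\frac Jdg$ and $\nabla J=\frac d{d-1}\nabla\cdot\mathring P$. Every term then has a factor $\nabla^i\mathring P$, except possibly a multiple of $J^{d/2}g$. That multiple is zero, since $\B$ vanishes on the sphere.

Apply this formula to $g^o$. The function $J^{g^o}$ is smooth up to $\Sigma$, and $\nabla^{g^o}-\nabla^g=O(s^{-1})$. Since $\mathring P^{g^o}=O(s^{k-1})$, its $i$th $g^o$-covariant derivative is $O(s^{k-1-i})$. This derivative has rank $i+2$, so its $g^o$-norm is locally bounded by a multiple of $s^{k+1}$. It follows that $\B^{g^o}=O(s^{k-1})$, that is, $\B^g=O(s^{k+1-d})$. Therefore $\F_k=0$.
\end{proof}

\begin{example}
For $d\geq4$, Equation~\eqref{Fk} gives $(\F_2)_{ab}=W_{a\hat nb\hat n}$. For even $d$, Proposition~\ref{obstructionforms} gives $\F_d=\otop\B$ and
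\[
(\F_{d+1})_{ab}=\otop\Big[(\nabla_{\hat n}+d\,H)\B_{ab}-\tfrac2{d+1}\bar\nabla_{(a}\B^\top_{b)\hat n}\Big]\,.
\]
The latter agrees with the Robin operator of \cite{BGW} applied to $\B$.
\end{example}

\subsection{Proof of Theorem~\ref{existence}}

Together with $\F_1=\IIo$, Propositions~\ref{ambientforms} and~\ref{obstructionforms} provide a form of every non-resonant order. Now let $k$ be resonant, and let $T$ be a conformally invariant trace-free symmetric natural two-tensor of order $k$. We must show that $\lambda(T)=0$. For $k<\db$ this is the result of \cite{B25}. The argument below also covers $k=\db$.

If $d=3$, then $k=2$ and $T=a\otop P+bH\IIo$. A rescaling by $e^{2u}$ with $u(p)=0$ and $\ext u(p)=0$ changes $T(p)$ by $-a\otop\nabla^2u$. Hence $a=0$.

Let $d\geq5$, and let $L$ be the linearization of $T$ at the Euclidean half-space. If $\gamma$ is tangential, trace-free and divergence-free, then $L\gamma=(L_0\gamma)|_{r=0}$, where
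\[
L_0=\sum_{0\leq i\leq k/2}a_i\,\bar\Delta^i\partial_r^{k-2i}\,,\qquad k!\,a_0=\lambda(T)\,.
\]
The vector field $\xi=2y_1\,x\cdot\partial_x-|x|^2\partial_{y_1}$ is tangent to $\Sigma$, vanishes to second order at the origin, and satisfies $\mathcal L_\xi|\ext x|^2=4y_1|\ext x|^2$. Naturality and conformal invariance of $T$ therefore give, for every $\gamma$,
\[
(L\gamma')(0)=0\,,\qquad\text{where }\ \gamma':=(\mathcal L_\xi-4y_1)\gamma\,.
\]

For $1\leq i\leq k/2$, take $\gamma_{23}=\gamma_{32}=v:=r^{k-2i}y_1^{2i-1}$, with all other components zero. Up to symmetry, the non-zero components of $\gamma'$ are $\gamma'_{12}=2y_3v$, $\gamma'_{13}=2y_2v$ and
\[
\gamma'_{23}=\xi v=2(k-1)r^{k-2i}y_1^{2i}-(2i-1)(r^2+|y|^2)\,r^{k-2i}y_1^{2i-2}\,.
\]
So $\gamma'$ is tangential, trace-free and divergence-free, and hence $L_0(\xi v)(0)=0$. Using $\bar\Delta^i(|y|^2y_1^{2i-2})=2i\,(2i-2)!\,(2i+\db-2)$, this becomes
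\[
2i\,(2k-\db-2i)\,a_i=(k-2i+2)(k-2i+1)\,a_{i-1}\,.
\]
This is the recursion for Juhl's scalar boundary operators \cite{Juhl}. By resonance, $i=k-\db/2$ lies in the permitted range, and there the left side vanishes. The coefficient on the right never vanishes. So $a_{i-1}=\dots=a_0=0$. \qed

\subsection{Proof of Theorem~\ref{allorders}}

For every $k\neq\db$ we now have a natural tensor $\F_k$ of order $k$ such that
\begin{equation}\label{two}
\lambda(\F_k)\neq0\,,\qquad\text{and}\qquad\A_k\ \Longrightarrow\ \F_k=0\,.
\end{equation}
For $k=1$ and for resonant $k$ this is Lemma~\ref{taylor}. Otherwise it is Proposition~\ref{ambientforms} or~\ref{obstructionforms}.

By Lemma~\ref{taylor}(a), $\A_\infty$ holds exactly when all finite $\A_\ell$ do. So it suffices to argue by induction on finite $\ell$, and we may assume $\A_{\ell-1}$. If $\ell=\db$, the inductive step is Lemma~\ref{critical}(a). If $\ell\neq\db$, the new conditions are necessary by \eqref{two} and Lemma~\ref{taylor}(b).

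Conversely, let $\ell\neq\db$, and suppose that $\F_\ell=0$ and, if $\ell=d$, that $\V=0$. Put
\[
\tau:=-\Gk_\ell/\lambda(\Gk_\ell)\,,\qquad g':=g+r^\ell\tau\quad\text{near }\Sigma\,.
\]
This changes only the coefficient $h_\ell$ in \eqref{gauss}. The tensors $\Gk_k$ with $k<\ell$ are unchanged. So is $\V$ if $\ell\geq d$, because it involves no $h_j$ with $j\geq d$. By \eqref{lambda}, $\Gk_\ell^{g'}=0$. Lemma~\ref{taylor}(b) now shows that $[g']$ satisfies $\A_\ell$. By \eqref{two},
\[
0=\F_\ell^{g'}=\F_\ell^g+\lambda(\F_\ell)\,\tau=\lambda(\F_\ell)\,\tau\,.
\]
Hence $\tau=0$, and $\cc$ satisfies $\A_\ell$. The last sentence of the theorem follows from Lemma~\ref{critical}(b). \qed

\begin{remark}
No equation in (i) follows from the other conditions. Take $h_r$ translation invariant on $\mathbb R^\db$. Then $\bar\B=0$, and $\V=0$ by the symmetry $y\mapsto-y$. By \eqref{lambda}, the $h_k$ can be chosen successively so that the $\F_k$ with $k\neq\db$ take any prescribed constant values.
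\end{remark}

\subsection{Proof of Theorem~\ref{scalar}}

List the tensors $\Gk_1,\dots,\Gk_\ell$ as $T_1,\dots,T_n$, inserting $\V$ after $\Gk_d$ if $\ell\geq d$. By Lemma~\ref{taylor}, each $T_i$ is conformally invariant on the embeddings where its predecessors vanish, and $\A_\ell$ holds exactly when all the $T_i$ vanish.

All the $T_i$ vanish on the whole conformal class of the Euclidean half-space. Hence so do all the $\K^jT_i^\natural$. A natural tensor of order zero is a constant combination of products of $\bar g$. So $\K^jT_i^\natural$ vanishes identically unless its order is positive. Put
\[
S_i:=\big(|T_i^\natural|^2\big)^d\,.
\]
By the Leibniz rule, $\K^jS_i$ vanishes unless its order is at least $2d$. Proposition~\ref{casimir}, with $q=0$, gives conformally invariant natural scalars $\hat S_i=f_i(\square)S_i$ with $f_i(0)=1$.

Consider an embedding on which $T_1,\dots,T_{i-1}$ vanish identically. There $T_i^\natural=T_i$ is conformally invariant. So $\K S_i=0$ for every metric in $\cc$, and therefore $\square^jS_i=0$ for every $j\geq1$. Thus $\hat S_i=|T_i|^{2d}$ on this embedding. By induction on $i$, all the $\hat S_i$ vanish identically if and only if all the $T_i$ do. Finally, set $\Phi_\ell:=\sum_i\hat S_i^{\,2m_i}$, with positive integers $m_i$ chosen so that the summands have the same order. \qed

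\section{Poincar\'e--Einstein Metrics}\label{PE}

Suppose that $\A_\infty$ holds. Extend $N$ to a tractor field $I$ by parallel transport along a smooth family of curves transverse to $\Sigma$. By Lemmas~\ref{taylor}(a) and~\ref{extension}(b), $I_{s_*}$ equals $N$ on $\Sigma$ and $\nabla I_{s_*}$ is flat along $\Sigma$. Hence
\begin{equation}\label{flat}
I-I_{s_*}\ \text{ and }\ \nabla I\ \text{ are flat along }\Sigma\,.
\end{equation}
If $\nabla I=0$, then $I=I_s$ for $s=\tilde g(X,I)$. This $s$ is a defining function near $\Sigma$ with $E(s)=0$, so $s^{-2}g$ is Poincar\'e--Einstein. Local parallel extensions of $N$ patch together near $\Sigma$, since each is given by transport along the normal geodesics of a fixed metric. So, to prove sufficiency in Theorem~\ref{exact}, it is enough to establish $\A_\infty$ and to show that $\nabla I=0$ near each point of $\Sigma$.

\subsection{Unique Continuation}

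We couple an elliptic inequality to a transport inequality, in the manner of \cite{Biq,AIK,Kot}.

\begin{lemma}\label{UC}
Let $L=g^{ij}\partial_i\partial_j$ be elliptic with smooth real coefficients near the origin of $\mathbb R^d\ni x=(r,y)$. Let $U$ and $\Theta$ be smooth vector-valued functions that vanish for $r\leq0$ and satisfy
\begin{equation}\label{system}
|LU|+|\partial_r\Theta|\leq C\big(|U|+|\partial U|+|\Theta|\big)\,.
\end{equation}
Then $U$ and $\Theta$ vanish near the origin.
\end{lemma}

\begin{proof}
Work on a small ball, on which $\psi:=-r-|x|^2$ satisfies $\partial_r\psi\leq-\frac12$. Let $\varphi=e^{\beta\psi}$, and write $\|u\|_\kappa$ for the $L^2$ norm of $e^{\kappa\varphi}u$. For $\beta$ large and fixed, the standard Carleman estimate \cite[Section 3]{LRL} states that
\[
\kappa^{3/2}\|u\|_\kappa+\kappa^{1/2}\|\partial u\|_\kappa\leq C\|Lu\|_\kappa
\]
for all large $\kappa$ and all smooth $u$ with compact support in the ball. From $\int\partial_r(e^{2\kappa\varphi}|u|^2)=0$ we also get $\kappa\|u\|_\kappa\leq C\|\partial_ru\|_\kappa$.

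Let $\chi$ be a cutoff equal to $1$ near the origin. Apply the first estimate to $\chi U$ and the second to $\chi\Theta$, and add them. For large $\kappa$, the terms coming from \eqref{system} are absorbed by the left side. The remaining terms are supported in $\operatorname{supp}\ext\chi\cap\{r\geq0\}$, where $\varphi\leq1-\eta$ for some $\eta>0$. Hence
\[
\|\chi U\|_\kappa+\|\chi\Theta\|_\kappa\leq Ce^{\kappa(1-\eta)}\,.
\]
Letting $\kappa\to\infty$ shows that $\chi U$ and $\chi\Theta$ vanish where $\varphi>1-\eta$. This is a neighborhood of the origin.
\end{proof}

\subsection{Proof of Theorem~\ref{exact} for Even $d$}

The conditions are necessary by Theorem~\ref{allorders} and because $\B$ vanishes for conformally Einstein metrics. Now assume them. Theorem~\ref{allorders} gives $\A_\db$. Since $\B=0$ near $\Sigma$, Lemma~\ref{critical}(b) gives $\V=0$, and Proposition~\ref{obstructionforms} gives $\F_k=0$ for all $k\geq d$. So $\A_\infty$ holds. Define $I$ by transport along $\partial_r$.

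We claim there is a section $U$ of a tensor-tractor bundle that is flat along $\Sigma$, has $[\nabla_a,\nabla_b]I$ among its components, and locally satisfies
\begin{equation}\label{DeltaU}
|\Delta U|\leq C\big(|U|+|\nabla I|+|\nabla^2I|\big)\,.
\end{equation}
Here norms are taken with respect to any positive definite bundle metric.

\smallskip
\noindent\textbf{Case 1:} $d=4$. Let $\mathcal R_{ab}$ be the curvature of the tractor connection, and put $U_{ab}:=\mathcal R_{ab}I=[\nabla_a,\nabla_b]I$. This is flat along $\Sigma$ by \eqref{flat}. In dimension four, $\B=0$ is equivalent to the Yang--Mills equation $\nabla^a\mathcal R_{ab}=0$; see \cite{GSS}. Combined with the Bianchi identity, this shows that $\Delta\mathcal R_{ab}$ is a linear combination of $[\mathcal R_{ac},\mathcal R_b{}^c]$ and of contractions of the Riemann tensor with the form indices of $\mathcal R$. Each of these terms, applied to $I$, is bounded by $C|U|$. The Leibniz rule gives \eqref{DeltaU}.

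\smallskip
\noindent\textbf{Case 2:} $d\geq6$. Put $S_j:=\tn^j\tR|_M$. Let $U$ consist of the contractions of $I$ with each single index of each of $S_0,\dots,S_{\mu-2}$. It is flat along $\Sigma$ by Lemma~\ref{extension}(b) and \eqref{flat}, and it contains $\tR(Z_a,Z_b)I=[\nabla_a,\nabla_b]I$.

Since $\B=0$, we have $\tRic=\rho^\mu\,\ext\rho\odot\alpha+O(\rho^{\mu+1})$ for some one-form $\alpha$. By the Bianchi identity, $\tilde\Delta\tR_{ABCD}$ equals $\tR*\tR$ plus a multiple of $\tn_A\tn_C\tRic_{BD}$ skewed over $AB$ and over $CD$. Skewing removes the term of order $\rho^{\mu-2}$, because in that term one of the two pairs is occupied by $\ext\rho\otimes\ext\rho$. Thus
\[
\tilde\Delta\tR=\tR*\tR+O(\rho^{\mu-1})\,.
\]
Apply $\tn^j$ with $j\leq\mu-2$, commute it with $\tilde\Delta$, and restrict to $M$. By \eqref{lapM},
\begin{equation}\label{closed}
\big(\Delta-(j+2)J\big)S_j+(d-6-2j)\,Y\cdot S_{j+1}=\sum_{i=0}^jS_i*S_{j-i}\,,
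\end{equation}
where $Y$ is contracted with the outermost derivative index. For $j=\mu-2$ the coefficient $d-6-2j$ is zero, so this is a closed system for $S_0,\dots,S_{\mu-2}$.

Every free index on the right side of \eqref{closed} sits on one of the two factors. So contracting any free index with $I$ turns every term other than $\Delta S_j$ into one bounded by $C|U|$. The Leibniz rule again gives \eqref{DeltaU}.

\smallskip
In both cases, work in coordinates $(r,y)$ and a local frame, and put $B_i:=\nabla_{\partial/\partial y^i}I$. Since $\nabla_{\partial_r}I=0$, the derivative $\nabla_{\partial_r}B_i$ is a component of $[\nabla_a,\nabla_b]I$. Hence $\partial_rB$ is a linear combination of $B$ and $U$ with smooth coefficients. Differentiating this once shows that $\Theta:=(B,\partial B)$ satisfies
\[
|\partial_r\Theta|\leq C\big(|U|+|\partial U|+|\Theta|\big)\,.
\]
Together with \eqref{DeltaU}, this is \eqref{system}. Both $U$ and $\Theta$ are flat along $\Sigma$, so they extend smoothly by zero to $r<0$. Lemma~\ref{UC} gives $\nabla I=0$ near each point of $\Sigma$. \qed

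\begin{example}\label{S2S2}
Let $M$ be the product of a closed unit hemisphere $S^2_+$ with a unit sphere $S^2$. This compact manifold is Einstein, hence Bach-flat, and its boundary $S^1\times S^2$ is totally geodesic. Here $P=\frac16g$. For the unit vector $e$ tangent to $S^1$,
\[
\F_2(e,e)=W(e,\hat n,e,\hat n)=1-\tfrac13\neq0\,.
\]
So $\A_2$ fails, and Bach-flatness with umbilic boundary does not imply $\A_\infty$.
\end{example}

\subsection{Proof of Theorem~\ref{exact} for Odd $d$}

Suppose the stated conditions hold. Theorem~\ref{allorders} gives $\A_\infty$. In an analytic chart and scale at $p\in\Sigma$, define $I$ by transport along the coordinate lines transverse to $\Sigma$. Then $\nabla I$ is analytic, and so vanishes by \eqref{flat}.

For the converse, only analyticity remains to be proved. We use the following known fact; compare \cite{DK,LL}.

\begin{lemma}\label{analytic}
In even dimension $n\geq4$, a smooth scalar-flat metric with vanishing obstruction tensor is real-analytic in harmonic coordinates, and hence in normal coordinates, about every interior point.
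\end{lemma}

\begin{proof}
In harmonic coordinates, $Ric_{ab}=-\frac12g^{ij}\partial_i\partial_jg_{ab}$ plus lower order terms. By \eqref{Bform} with $J=0$, the obstruction-flat condition says that $(g^{ij}\partial_i\partial_j)^{n/2}g_{ab}$ equals an analytic function of lower order derivatives of $g$. Smooth solutions of analytic elliptic systems are analytic \cite{Mor}.
\end{proof}

Let $g^o$ be Poincar\'e--Einstein near $\Sigma$, normalized by $Ric^{g^o}=-\db\,g^o$. Use a geodesic scale, so that \eqref{FGeq} vanishes. Let $j$ be odd, and suppose $h_i=0$ for all odd $i<j$. By parity, the coefficient of $r^{j-1}$ in \eqref{FGeq} gives $(\db-j)h_j+(\tr h_j)\bar g=0$. Since $\db$ is even, $j\notin\{\db,2\db\}$, and so $h_j=0$. Thus $h_r$ has an even Taylor series, and is therefore a smooth function of $r^2$.

Regard $(r,\theta)$ as polar coordinates for $z=(z_1,z_2)\in\mathbb R^2$. Then
\[
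\check g:=|\ext z|^2+h_{|z|}=r^2\,(g^o+\ext\theta^2)
\]
is a smooth metric near $\{0\}\times\Sigma$ in $\mathbb R^2\times\Sigma$, which has even dimension $d+1$.

The product $g^o+\ext\theta^2$ has an exact ambient metric, of the type found by Gover and Leitner \cite{GoL}. Indeed, with $a=t(1-\rho/2)$ and $b=t(1+\rho/2)$,
\[
2\rho\,\ext t^2+2t\,\ext t\,\ext\rho+a^2g^o+b^2\ext\theta^2=(-\ext a^2+a^2g^o)+(\ext b^2+b^2\ext\theta^2)\,,
\]
and both factors on the right are Ricci-flat. So the obstruction tensor of $\check g$ vanishes for $z\neq0$, and by continuity everywhere.

Fix $p\in\Sigma$. The reflections $z_1\mapsto-z_1$ and $z_2\mapsto-z_2$ are isometries of $\check g$. On a small ball about $(0,p)$ that is invariant under both, solve the conformal Laplace equation with boundary value $1$. The solution is positive and unique, and hence invariant. It rescales $\check g$ to a scalar-flat metric for which both reflections are still isometries.

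By Lemma~\ref{analytic}, this metric is analytic in its normal coordinates at $(0,p)$. In these coordinates the reflections are linear. So $\{z_2=0,\ z_1\geq0\}$ is half of a linear hyperplane, and its induced metric is analytic up to its boundary. With the metric induced by $\check g$, this set is isometric to $(M,g)$ near $p$. Hence $\cc$ is analytic at $p$. \qed

\subsection{Proof of Corollary~\ref{global}}

We use the theorem of Witten and Yau \cite{WY}, as extended by Cai and Galloway \cite{CaiG}. It concerns a compact connected manifold with boundary whose interior is Poincar\'e--Einstein. If the conformal class of one boundary component contains a metric of non-negative scalar curvature, then the boundary is connected and its fundamental group maps onto that of the manifold.

Necessity follows from this theorem, Theorem~\ref{exact}, and the fact that Einstein metrics are obstruction-flat in even dimensions and analytic in all dimensions \cite{DK}.

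Conversely, assume the conditions. Theorem~\ref{exact} gives a parallel tractor $I$ extending $N$ to a collar of $\Sigma$. In either parity $\cc$ is analytic at every interior point. For even $d$ this follows from Lemma~\ref{analytic}, applied to a local scalar-flat representative. So the tractor connection is locally analytic, and germs of parallel tractors continue along every path in the interior. The collar is connected and its fundamental group maps onto $\pi_1(M)$. Hence $I$ has no monodromy and extends to all of $M$.

Let $s=\tilde g(X,I)$. Since $I^2=1$, we have $|\ext s|=1$ wherever $s=0$. Let $M'$ be the closure of the component of $\{s>0\}$ adjacent to $\Sigma$. It is a compact connected manifold with boundary, its interior is Poincar\'e--Einstein, and $\Sigma$ is a component of its boundary. By the theorem just quoted, $\partial M'=\Sigma$. So $M'$ is open and closed in $M$, and $M'=M$. \qed

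\end{document}
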